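\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tow}{\to_{\rm w}}

\begin{document}

\title[Phase transition for step reinforced walks]{A short proof of the phase transition\\ for step reinforced random walks\\ with regularly varying memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Majumdar and Maulik determined the functional limits of the step reinforced random walk with regularly varying memory, for all values of the parameters and all innovations of finite variance. We give a short proof of their phase diagram under the same hypotheses.

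In the subcritical regime, we treat the walk as a single weighted sum of martingale differences. Dominated convergence for the weights identifies the limit as a Wiener integral, and the Cauchy--Schwarz inequality for the drift gives tightness. No value of the memory parameter is exceptional, and the time origin needs no separate argument. In the critical and supercritical regimes, one estimate replaces the whole path by a power function multiplied by one value of a martingale.

We also recover the functional law of large numbers and the kurtosis bound for the almost sure limit.
\end{abstract}

\subjclass[2020]{Primary 60K50; Secondary 60F05, 60F15, 60F17, 60G42.}
\keywords{step reinforced random walk, phase transition, functional limits, regular variation, weighted sums of martingale differences}
\maketitle

\section{Introduction}
A step reinforced random walk moves either by a fresh random step or by a copy of one of its earlier steps. Let $\{\xi_n\}_{n\ge1}$ be i.i.d.\ random variables with mean zero, the \textit{innovations}. Let $\{\mu_n\}_{n\ge1}$ be a positive sequence, regularly varying of index $\gamma>-1$, the \textit{memory sequence}, and put $\nu_n=\sum_{k=1}^n\mu_k$. Fix a \textit{memory parameter} $p\in[0,1]$. For $n\ge1$, let $\alpha_{n+1}$ be Bernoulli with parameter $p$, and let $\Prob(\beta_{n+1}=k)=\mu_k/\nu_n$ for $1\le k\le n$. All these random variables are mutually independent. Set $X_1=\xi_1$ and
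\begin{equation}\label{eq: model}
X_{n+1}=\alpha_{n+1}X_{\beta_{n+1}}+(1-\alpha_{n+1})\xi_{n+1},\qquad n\ge1.
\end{equation}
Following~\cite{MM}, we call $S_n=X_1+\dots+X_n$, with $S_0=0$, a \textit{Step Reinforced Random Walk with Regularly Varying Memory (SRRW-RVM)}.

Constant memory and symmetric Rademacher innovations give a reparametrized elephant random walk~\cite{ST}. Laulin~\cite{L} studied that walk with a particular power law memory. Bertenghi and Laulin~\cite{BL} introduced the general model and proved an invariance principle for $\gamma\ge0$ and $\widehat p<p<p_c$, where
\[
\widehat p=\frac{\gamma}{\gamma+1}\qquad\text{and}\qquad p_c=\frac{\gamma+1/2}{\gamma+1}.
\]
Majumdar and Maulik~\cite{MM} obtained the complete phase diagram. It is expressed through
\begin{equation}\label{eq: def}
a_n=\prod_{k=2}^{n}\Big(1+\frac{p\mu_k}{\nu_{k-1}}\Big)^{-1},\qquad
M_n=a_n\sum_{k=1}^n\mu_kX_k,\qquad v_n^2=\sum_{k=1}^na_k^2\mu_k^2 .
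\end{equation}
The normalized walk has a Gaussian weak limit if $\{v_n\}$ is unbounded, and an almost sure limit otherwise. Both possibilities occur at $p=p_c$.

For unbounded $\{v_n\}$, the proof in~\cite{MM}, like those in~\cite{L,BL}, expresses the walk through two martingales. This splitting degenerates at $\widehat p$. The subcritical regime therefore falls into three cases, each with its own bivariate functional central limit theorem and matrix normalization. Convergence is obtained first away from time zero and then extended to the origin. The critical regime needs a further functional limit theorem and a further extension. The argument is given for Rademacher innovations and then generalized by means of a strong law under a first moment. The recent work~\cite{CSV} on a related walk also treats $\widehat p$ separately, relying there on~\cite{MM}.

\subsection{Main contributions of the present work}
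We reprove Theorems~2.1, 2.2, 2.4 and~2.7 and Corollary~2.9 of~\cite{MM} in full, using only textbook results. We do not revisit the continuity theorem, the barycenter process or the examples of that paper. The simplification rests on four observations.

First, the walk is a sum $S_m=\sum_{k\le m}w_{m,k}\Delta_k$ of martingale differences with explicit deterministic weights. If the weights are left unsplit, one bound and one limit describe them for every $p<p_c$. The finite dimensional limits then follow from a scalar central limit theorem.

Second, tightness can be read off Doob's decomposition. The martingale part converges to Brownian motion, and the modulus of continuity of the drift is bounded by the Cauchy--Schwarz inequality, up to and including time zero.

Third, for $p\ge p_c$ the sequence $\{v_n\}$ is slowly varying, so $M_{\floor{nt}}/v_n$ is asymptotically constant in $t>0$. This reduces the critical and the supercritical regimes together to the study of one random variable, $M_n/v_n$.

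Fourth, the steps are identically distributed. This gives the Lindeberg condition and, by approximation in $L^1$, the convergence of the conditional variances. General innovations are thus handled from the start, and the phase diagram does not depend on the strong law.

Several ingredients come from earlier work. The martingale $\{M_n\}$ and the equality in law of the steps are in~\cite{BL}; see also~\cite{L}. The identities of Lemma~\ref{lem: basic} are in~\cite{MM}, where the weighted sum appears as an intermediate step towards the two martingales. Our almost sure arguments, and the moment recursions for the kurtosis, are shortened forms of those in~\cite{MM}. Hu and Xue~\cite{HX} apply martingale limit theorems to an unsplit weighted sum to find the marginal limits of a different model, an elephant random walk that remembers a recent fraction of its past. Central limit theorems for weighted sums, such as Proposition~\ref{prop: clt}, are classical; see~\cite{PU}. For constant memory, the Wiener integral in Theorem~\ref{thm: sub} is the noise reinforced Brownian motion of~\cite{B}.

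\subsection{Notations and Conventions}\label{subsec: notation}
Throughout, we write
\[
\theta=\gamma+1,\qquad b=p\theta-\gamma=1-(1-p)\theta,\qquad c_n=a_n\mu_n,\qquad e_n=\frac1{a_n\nu_n}.
\]
Thus $p=\widehat p$, $p=p_c$ and $p=1$ correspond to $b=0$, $b=1/2$ and $b=1$. Empty sums are $0$ and empty products are $1$. We put $x_n^*=\max_{k\le n}|x_k|$ for a sequence $\{x_k\}$, and $\F_n=\sigma(X_1,\dots,X_n)$, with $\F_0$ trivial. The letter $C$ denotes constants free of the integer indices, $Z$ is a standard normal variable, and $\mathcal B$ is a standard Brownian motion.

Weak convergence is denoted by $\tow$. For processes, it refers to $D([0,\infty))$ with the Skorohod topology. We say that $W_n\to W$ \textit{locally uniformly}, almost surely or in $L^r$, if $\sup_{t\le T}|W_n(t)-W(t)|\to0$ in that sense for every $T>0$. This implies the same mode of convergence in the Skorohod metric. We also write $\omega_T(W,\delta)=\sup\{|W(t)-W(s)|:s,t\le T,\ |t-s|\le\delta\}$.

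We shall use the following facts about a positive sequence $\{x_n\}$ that is regularly varying of index $\tau$; see~\cite[Sections~1.5 and~1.9]{BGT}.
\begin{enumerate}[label=(R\arabic*)]
\item (Uniform convergence) As $k\to\infty$, $x_j/x_k\sim(j/k)^\tau$ uniformly for $j/k$ in compact subsets of $(0,\infty)$.
\item (Potter's bound) If $\rho>\tau$, then $x_j/x_k\le C(j/k)^\rho$ for all $j\ge k\ge1$.
\item (Karamata's theorem) If $\tau>-1$, then $\sum_{k\le n}x_k\sim nx_n/(\tau+1)$. If $\tau\le-1$, then $\sum_{k\le n}x_k$ is slowly varying and $nx_n=o(\sum_{k\le n}x_k)$.
\end{enumerate}
We also use the martingale central limit theorem~\cite[Theorems~18.1 and~18.2]{Bill} and the usual tightness criterion~\cite[Proposition~VI.3.26]{JS}.
\begin{enumerate}
\item[(C)] For each $n$, let $\{\zeta_{n,k}\}_{k\ge1}$ be square integrable martingale differences for $\{\F_k\}$. Suppose that, for a constant $s\ge0$ and every $\epsilon>0$,
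\[
\sum_{k\le m_n}\E(\zeta_{n,k}^2|\F_{k-1})\to s^2\ \text{ in probability},\qquad \sum_{k\le m_n}\E\big(\zeta_{n,k}^2\ind_{\{|\zeta_{n,k}|\ge\epsilon\}}\big)\to0 .
\]
Then $\sum_{k\le m_n}\zeta_{n,k}\tow sZ$. If the hypotheses hold with $m_n=\floor{nt}$ and $s^2=t$ for every $t>0$, then $\sum_{k\le\floor{n\cdot}}\zeta_{n,k}\tow\mathcal B$.
\item[(T)] Let $W_n$ be random elements of $D([0,\infty))$ with $W_n(0)=0$, whose finite dimensional distributions converge to those of $W$. Then $W_n$ converges weakly to a continuous version of $W$ if and only if
\begin{equation}\label{eq: modulus}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Prob(\omega_T(W_n,\delta)>\epsilon)=0\quad\text{for all $T,\epsilon>0$.}
\end{equation}
\end{enumerate}

\subsection{Outline of the rest of the article}
The theorems are stated in Section~\ref{sec: results}. Section~\ref{sec: slow} contains the basic identities and the estimate for $p\ge p_c$, and settles the case of bounded $\{v_n\}$. Section~\ref{sec: lln} proves the law of large numbers and is not used elsewhere. Section~\ref{sec: weak} proves the two weak limits. The limiting covariance is evaluated in the Appendix.

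\section{Main Results}\label{sec: results}
The results of this section are due to Majumdar and Maulik~\cite{MM}. The first one needs only integrable innovations.

\begin{theorem}[Strong law of large numbers]\label{thm: lln}
The processes $(S_{\floor{nt}}/n:t\ge0)$ converge locally uniformly, almost surely and in $L^1$. The limit is the zero process if $p<1$, and $(t\xi_1:t\ge0)$ if $p=1$. If $\E\xi_1^2<\infty$, the convergence also holds locally uniformly in $L^2$.
\end{theorem}

In the remaining statements we assume $\E\xi_1^2=1$. As we shall see in~\eqref{eq: v}, $\{v_n\}$ is unbounded for $p<p_c$. It is bounded for $p>p_c$, as $\{c_n^2\}$ then has index less than $-1$.

\begin{theorem}[Almost sure and $L^2$ limit for bounded $\{v_n\}$]\label{thm: bdd}
Suppose that $\{v_n\}$ is bounded.
\begin{enumerate}[label=(\alph*)]
\item $M_n$ converges almost surely and in $L^2$ to a centered, nondegenerate random variable $M_\infty$.
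\item For symmetric Rademacher innovations, $\E M_\infty^4<3(\E M_\infty^2)^2$. In particular, $M_\infty$ is not Gaussian.
\item Locally uniformly, almost surely and in $L^2$,
\[
\big(a_n\mu_nS_{\floor{nt}}:t\ge0\big)\to\Big(\frac{p\theta}{b}\,t^bM_\infty:t\ge0\Big).
\]
\end{enumerate}
\end{theorem}

For $p<p_c$, define
\[
\phi(y)=\int_1^yx^{b-1}\,dx,\qquad K(t,u)=\big(1+p\theta\,\phi(t/u)\big)\ind_{\{0<u<t\}},\qquad \kappa=\frac{p(\theta-b)}{(1-p)(1-2b)} .
\]

\begin{theorem}[Gaussian limit in the subcritical regime]\label{thm: sub}
If $0\le p<p_c$, then $S_{\floor{n\cdot}}/\sqrt n\tow\mathcal G$, where $\mathcal G$ is a continuous version of the centered Gaussian process $\big(\int_0^tK(t,u)\,d\mathcal B(u):t\ge0\big)$. It starts at the origin, and
\begin{equation}\label{eq: cov}
\E\big(\mathcal G(s)\mathcal G(t)\big)=s\big(1+2\kappa+\kappa\,\phi(t/s)\big),\qquad 0<s\le t.
\end{equation}
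\end{theorem}

\begin{remark}
For $b\ne0$ we have $\phi(y)=(y^b-1)/b$, while for $b=0$ we have $\phi=\log$ and $\kappa=\gamma(\gamma+1)$. The right side of~\eqref{eq: cov} is then, respectively,
\[
\frac{s}{(1-p)b}\Big(\frac{p(\theta-b)}{1-2b}\Big(\frac ts\Big)^b-\gamma\Big)\qquad\text{and}\qquad s\Big(\gamma^2+(\gamma+1)^2+\gamma(\gamma+1)\log\frac ts\Big).
\]
Since $\theta-b=(2-p)\theta-1$ and $1-2b=2(1-p)\theta-1$, these are the two formulas of~\cite[Theorem~2.4]{MM}. The method of two martingales amounts to separating $y^b/b$ from $-1/b$ in $\phi$, which explains its singularity at $\widehat p$.
\end{remark}

In the critical regime, the normalization is $\sigma_n=v_n/(a_n\mu_n)$.

\begin{theorem}[Gaussian limit in the critical regime]\label{thm: crit}
If $p=p_c$ and $\{v_n\}$ is unbounded, then
\[
\big(S_{\floor{nt}}/\sigma_n:t\ge0\big)\tow\big((2\gamma+1)Z\sqrt t:t\ge0\big).
\]
\end{theorem}

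By~\eqref{eq: v} below, $\sigma_n^2\sim n/(1-2b)$ for $p<p_c$. If $v_n\uparrow v_\infty<\infty$, then $\sigma_n\sim v_\infty/(a_n\mu_n)$. The last three theorems therefore combine as follows.

\begin{corollary}[Phase diagram]\label{cor: phase}
For all $p\in[0,1]$ and $\gamma>-1$, the processes $(S_{\floor{nt}}/\sigma_n:t\ge0)$ converge to
\[
\begin{cases}
\sqrt{1-2b}\;\mathcal G(t), &\text{weakly, if $p<p_c$},\\[2pt]
(2\gamma+1)Z\sqrt t, &\text{weakly, if $p=p_c$ and $\{v_n\}$ is unbounded},\\[2pt]
(2\gamma+1)\frac{M_\infty}{v_\infty}\sqrt t, &\text{almost surely, if $p=p_c$ and $\{v_n\}$ is bounded},\\[2pt]
\frac{p\theta}{b}\frac{M_\infty}{v_\infty}\,t^b, &\text{almost surely, if $p>p_c$}.
\end{cases}
\]
In the last two cases the convergence is locally uniform and also holds in $L^2$.
\end{corollary}

\section{Fluctuations when the Variance Scale is Slowly Varying}\label{sec: slow}
We begin with identities valid in every regime. For a measurable function $f$, put
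\[
U_n(f)=\frac1{\nu_n}\sum_{k=1}^n\mu_kf(X_k).
\]
We write $U_n$ when $f(x)=x$, so that $U_n=e_nM_n$, and we set $U_0=0$. By~\eqref{eq: model}, for $n\ge1$ and $f\ge0$,
\begin{equation}\label{eq: cond}
\E(f(X_{n+1})|\F_n)=(1-p)\E f(\xi_1)+pU_n(f).
\end{equation}
Define $\Delta_n=X_n-pU_{n-1}$ and $L_n=\sum_{k\le n}\Delta_k$.

\begin{lemma}\label{lem: basic}
Every $X_n$ has the law of $\xi_1$, and $\Delta_n=X_n-\E(X_n|\F_{n-1})$. Moreover,
\begin{equation}\label{eq: doob}
M_n=\sum_{k=1}^nc_k\Delta_k\qquad\text{and}\qquad S_n=L_n+p\sum_{j=1}^{n-1}U_j=L_n+p\sum_{j=1}^{n-1}e_jM_j .
\end{equation}
\end{lemma}
\begin{proof}
The first claim follows by induction on taking expectations in~\eqref{eq: cond}. The second is~\eqref{eq: cond} for $f(x)=x$, by linearity. With $Y_n=\sum_{k\le n}\mu_kX_k$, we have $Y_n=(1+p\mu_n/\nu_{n-1})Y_{n-1}+\mu_n\Delta_n$ for $n\ge2$. Multiplying by $a_n$ gives $M_n=M_{n-1}+c_n\Delta_n$, and clearly $M_1=c_1\Delta_1$. Summing $X_k=\Delta_k+pU_{k-1}$ gives the formula for $S_n$.
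\end{proof}

By (R3), $\mu_n/\nu_n\sim\theta/n$. Hence $\log(a_{n-1}/a_n)=(p\theta+o(1))/n$, and $\{a_n\}$ is regularly varying of index $-p\theta$. Consequently,
\begin{equation}\label{eq: rv}
\text{$\{c_n\}$ has index $-b$,\qquad and\qquad $e_n\sim\frac{\theta}{nc_n}$ has index $b-1$.}
\end{equation}
Applying (R3) to $\{c_n^2\}$, we obtain
\begin{equation}\label{eq: v}
\begin{cases}
v_n^2\sim nc_n^2/(1-2b)\to\infty,&\text{if $b<1/2$},\\
\text{$\{v_n\}$ is slowly varying and $nc_n^2=o(v_n^2)$},&\text{if $b\ge1/2$}.
\end{cases}
\end{equation}

For the rest of this section, let $\E\xi_1^2=1$. Then $\E\Delta_k^2\le\E X_k^2=1$, so orthogonality and Doob's inequality give
\begin{equation}\label{eq: L2}
\|M_n\|_2\le v_n,\qquad \|M_j-M_n\|_2^2\le|v_j^2-v_n^2|,\qquad \|L_n^*\|_2\le2\sqrt n .
\end{equation}
Thus $\|U_n\|_2\le e_nv_n$. This bound is $O(n^{-1/2})$ for $b<1/2$, and regularly varying of index $b-1$ for $b\ge1/2$. Therefore
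\begin{equation}\label{eq: U}
\E U_n^2\le C/n\quad\text{if $p<p_c$},\qquad\text{and}\qquad \E U_n^2\to0\quad\text{if $p<1$}.
\end{equation}

The next estimate serves the critical and the supercritical regimes together.

\begin{proposition}\label{prop: rank one}
Let $p\ge p_c$ and $T\ge1$, and put
\[
R_n=\sup_{t\le T}\Big|c_nS_{\floor{nt}}-\frac{p\theta}{b}\,t^bM_n\Big| .
\]
Then $\|R_n\|_2=o(v_n)$. If $\{v_n\}$ is bounded, then also $R_n\to0$ almost surely.
\end{proposition}
\begin{proof}
Let $N=\floor{nT}$ and $\eta_m=\sum_{1\le j<m}e_j$. By~\eqref{eq: rv} and (R3), $\eta_n\sim\theta/(bc_n)$. Hence $c_n\eta_{\floor{nt}}\to\theta t^b/b$. This convergence is uniform on $[0,T]$, because the functions are monotone and the limit is continuous. Writing $M_j=M_n+(M_j-M_n)$ in~\eqref{eq: doob}, we get
\begin{equation}\label{eq: three}
R_n\le c_nL_N^*+c_n\sum_{j<N}e_j|M_j-M_n|+\epsilon_n|M_n|
\end{equation}
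for some deterministic $\epsilon_n\to0$.

For the middle term we use an averaging principle. Suppose that $0\le d_{j,n}\le C$ for $j\le n$, and that $d_{j,n}\to0$ uniformly over $\floor{n\delta}\le j\le N$ for each $\delta\in(0,1)$. Splitting the sum at $\floor{n\delta}$ gives $\limsup_nc_n\sum_{j<N}e_jd_{j,n}\le C\theta\delta^b/b$, and so
\begin{equation}\label{eq: average}
c_n\sum_{j<N}e_jd_{j,n}\to0 .
\end{equation}

By~\eqref{eq: L2} and the slow variation of $\{v_n\}$, the principle applies to $d_{j,n}=\|M_j-M_n\|_2/v_n$. So the middle term of~\eqref{eq: three} has $L^2$ norm $o(v_n)$. The other two terms have norms at most $2c_n\sqrt{nT}$ and $\epsilon_nv_n$, which are $o(v_n)$ by~\eqref{eq: v}.

Now let $\{v_n\}$ be bounded. Then $M_n$ converges almost surely. Thus the last term of~\eqref{eq: three} tends to zero, and so does the middle one, by~\eqref{eq: average} applied pathwise to $d_{j,n}=|M_j-M_n|$. Finally, $\sum_k\eta_{k+1}^{-2}\le C\sum_kc_k^2<\infty$, so $\sum_k\Delta_k/\eta_{k+1}$ converges almost surely. As $\eta_m\uparrow\infty$, Kronecker's lemma gives $L_m=o(\eta_{m+1})$, and hence $L_N^*=o(\eta_{N+1})=o(1/c_n)$.
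\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: bdd}]
The centered martingale $\{M_n\}$ is bounded in $L^2$, and $\E M_n^2\ge\E M_1^2=\mu_1^2$. This proves (a). By~\eqref{eq: v} we have $p\ge p_c$, so (c) follows from (a) and Proposition~\ref{prop: rank one}.

For (b), put $r_n=p\mu_n/\nu_{n-1}$ and $y_n=\E Y_n^2$. Expand the powers of $Y_n=Y_{n-1}+\mu_nX_n$, using $X_n^2=1$ and $\E(\mu_nX_n|\F_{n-1})=r_nY_{n-1}$. This gives
\begin{align*}
y_n&=(1+2r_n)y_{n-1}+\mu_n^2,\\
\E Y_n^4&=(1+4r_n)\E Y_{n-1}^4+(6+4r_n)\mu_n^2y_{n-1}+\mu_n^4 .
\end{align*}
So $h_n=3y_n^2-\E Y_n^4$ satisfies $h_n\ge(1+4r_n)h_{n-1}$, with $h_1=2\mu_1^4$. Therefore
\[
3(\E M_n^2)^2-\E M_n^4=a_n^4h_n\ge2\mu_1^4\prod_{k=2}^\infty\frac{1+4r_k}{(1+r_k)^4}>0,
\]
since the factors lie in $(0,1]$ and equal $1-O(k^{-2})$. Now let $n\to\infty$, using (a) for the second moment and Fatou's lemma for the fourth.
\end{proof}

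\section{Laws of Large Numbers}\label{sec: lln}
Here the innovations are only assumed to be centered and integrable.

\begin{proof}[Proof of Theorem~\ref{thm: lln}]
For $p=1$ we have $S_n=n\xi_1$, and the result is immediate. Let $p<1$. Put
\[
X_k'=X_k\ind_{\{|X_k|\le k\}},\qquad X_k''=X_k-X_k',\qquad \Delta_k'=X_k'-\E(X_k'|\F_{k-1}).
\]
Each $X_k$ has the law of $\xi_1$. As in Kolmogorov's strong law, it follows that $\sum_k\E(\Delta_k')^2/k^2<\infty$ and that almost surely $X_k''=0$ eventually. By~\eqref{eq: cond},
\[
\E\big(|X_{k+1}''|\,\big|\,\F_k\big)\le\E\big(|\xi_1|\ind_{\{|\xi_1|>k\}}\big)+\frac1{\nu_k}\sum_{j\le k}\mu_j|X_j''|\to0 .
\]
Hence $\Delta_k-\Delta_k'\to0$ almost surely.

Let $\{q_k\}$ be positive and regularly varying of index greater than $-1$, with partial sums $Q_k$. Then $Q_k\uparrow\infty$ and $q_k/Q_k=O(1/k)$, so $\sum_kq_k\Delta_k'/Q_k$ converges almost surely. The lemmas of Kronecker and Toeplitz give
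\[
\frac1{Q_n}\sum_{k\le n}q_k\Delta_k\to0\quad\text{almost surely}.
\]
The choice $q_k=1$ yields $L_n/n\to0$. The choice $q_k=c_k$ is allowed because $b<1$. For it, $e_nQ_n\to\theta/(1-b)$, and we get $U_n=e_nM_n\to0$. By~\eqref{eq: doob}, $S_n/n\to0$ and hence $S_n^*/n\to0$ almost surely.

For $r\in\{1,2\}$ we have $(S_n^*/n)^r\le n^{-1}\sum_{k\le n}|X_k|^r$. These averages of identically distributed variables are uniformly integrable if $\E|\xi_1|^r<\infty$, and then $S_n^*/n\to0$ in $L^r$. Since $\sup_{t\le T}|S_{\floor{nt}}|=S^*_{\floor{nT}}$, the theorem follows.
\end{proof}

\section{Process Weak Convergence}\label{sec: weak}
Throughout this section, $p<1$ and $\E\xi_1^2=1$.

\subsection{Weighted sums of the martingale differences}
The following two results let us handle $\{\Delta_k\}$ as we would an i.i.d.\ sequence with unit variance.

\begin{lemma}\label{lem: var}
The sequence $\{\Delta_k^2\}$ is uniformly integrable, and $\E(\Delta_k^2|\F_{k-1})\to1$ in $L^1$.
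\end{lemma}

\begin{proposition}\label{prop: clt}
Let $z_{n,k}$, $1\le k\le m_n$, be real numbers such that $\max_k|z_{n,k}|\to0$ and $\sum_kz_{n,k}^2\to s^2<\infty$. Then $\sum_kz_{n,k}\Delta_k\tow sZ$. Furthermore, $L_{\floor{n\cdot}}/\sqrt n\tow\mathcal B$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem: var}]
The variables $X_k^2$ are identically distributed, so they and their conditional expectations are uniformly integrable. The first claim follows from $\Delta_k^2\le2X_k^2+2\E(X_k^2|\F_{k-1})$.

Let $f(x)=x^2$ and $f_\ell=\min(f,\ell)$. The variables $f_\ell(X_k)-\E f_\ell(\xi_1)$ are the steps of the SRRW-RVM with the bounded centered innovations $f_\ell(\xi_k)-\E f_\ell(\xi_1)$. Applying~\eqref{eq: U} to that walk gives $U_n(f_\ell)\to\E f_\ell(\xi_1)$ in $L^2$. Also,
\[
\|U_n(f)-U_n(f_\ell)\|_1=1-\E f_\ell(\xi_1),
\]
which is free of $n$ and tends to $0$ as $\ell\to\infty$. Hence $U_n(f)\to1$ in $L^1$. By~\eqref{eq: cond} and~\eqref{eq: U},
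\[
\E(\Delta_{n+1}^2|\F_n)=1-p+pU_n(f)-p^2U_n^2\to1\quad\text{in $L^1$}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: clt}]
We check (C) for $\zeta_{n,k}=z_{n,k}\Delta_k$. Put $z_n=\max_k|z_{n,k}|$. Lemma~\ref{lem: var} and the Toeplitz lemma give
\[
\sum_kz_{n,k}^2\,\big\|\E(\Delta_k^2|\F_{k-1})-1\big\|_1\to0,
\]
so the sum of the conditional variances tends to $s^2$ in $L^1$. The Lindeberg sum is at most $C\sup_k\E(\Delta_k^2\ind_{\{z_n|\Delta_k|\ge\epsilon\}})$, which tends to $0$ by uniform integrability. For the last assertion, use the same verification with $z_{n,k}=n^{-1/2}$ and $m_n=\floor{nt}$.
\end{proof}

\subsection{Subcritical regime}
Let $b<1/2$. Substituting the first formula of~\eqref{eq: doob} into the second gives
\begin{equation}\label{eq: w}
S_m=\sum_{k=1}^mw_{m,k}\Delta_k,\qquad\text{where}\qquad w_{m,k}=1+p\sum_{j=k}^{m-1}c_ke_j .
\end{equation}
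We set $w_{m,k}=0$ for $k>m$, and fix $\rho$ with $\max(b,0)<\rho<1/2$.

\begin{lemma}\label{lem: w}
We have $0\le w_{m,k}\le C(m/k)^\rho$. For distinct $t,u>0$, we have $w_{\floor{nt},\ceil{nu}}\to K(t,u)$.
\end{lemma}
\begin{proof}
Note that $c_ke_j=(c_k/c_j)(\mu_j/\nu_j)$ and that $\{1/c_n\}$ has index $b$. By (R2), $c_ke_j\le Ck^{-\rho}j^{\rho-1}$ for $j\ge k$, and summing over $j$ gives the bound. The limit is trivial for $u>t$. For $u<t$, take $k=\ceil{nu}$ and $m=\floor{nt}$. By (R1), $c_ke_j\sim\theta(j/k)^b/j$ uniformly over $k\le j<m$. The sum in~\eqref{eq: w} is therefore asymptotic to a Riemann sum for $\theta\int_u^t(x/u)^b\,dx/x=\theta\phi(t/u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sub}]
\textit{Finite dimensional distributions.} Fix $t_1,\dots,t_d\in(0,T]$ and real numbers $\lambda_1,\dots,\lambda_d$. By~\eqref{eq: w},
\[
\frac1{\sqrt n}\sum_i\lambda_iS_{\floor{nt_i}}=\sum_{k\le nT}z_{n,k}\Delta_k,\qquad\text{where}\quad z_{n,k}=\frac1{\sqrt n}\sum_i\lambda_iw_{\floor{nt_i},k}.
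\]
Lemma~\ref{lem: w} gives $\max_k|z_{n,k}|=O(n^{\rho-1/2})\to0$. It also gives
\[
\sum_kz_{n,k}^2=\int_0^T\Big(\sum_i\lambda_iw_{\floor{nt_i},\ceil{nu}}\Big)^2du\to\int_0^T\Big(\sum_i\lambda_iK(t_i,u)\Big)^2du,
\]
since the integrand is dominated by a multiple of the integrable function $u^{-2\rho}$. The limit is the variance of $\sum_i\lambda_i\mathcal G(t_i)$. Proposition~\ref{prop: clt} and the Cram\'er--Wold device now yield convergence of the finite dimensional distributions.

\textit{Tightness.} Write $S_m=L_m+pA_m$, where $A_m=\sum_{1\le j<m}U_j$. By Proposition~\ref{prop: clt} and (T), the processes $L_{\floor{n\cdot}}/\sqrt n$ satisfy~\eqref{eq: modulus}. For $0\le l\le m\le nT$, the Cauchy--Schwarz inequality gives
\[
(A_m-A_l)^2\le\sum_{j=\max(l,1)}^{m-1}\frac1{\sqrt j}\ \sum_{j\le nT}\sqrt j\,U_j^2\le2\sqrt{m-l}\sum_{j\le nT}\sqrt j\,U_j^2 .
\]
By~\eqref{eq: U}, the last sum has expectation at most $C\sqrt{nT}$. Hence
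\[
\E\,\omega_T\big(A_{\floor{n\cdot}}/\sqrt n,\delta\big)^2\le C\sqrt{T(\delta+1/n)} .
\]
Thus $A_{\floor{n\cdot}}/\sqrt n$ satisfies~\eqref{eq: modulus}, and so does $S_{\floor{n\cdot}}/\sqrt n$. By (T), we obtain weak convergence to a continuous version of $\mathcal G$. Its covariance is evaluated in Lemma~\ref{lem: cov}.
\end{proof}

\subsection{Critical regime with unbounded \texorpdfstring{$\{v_n\}$}{vn}}
It remains to find the limit law of $M_n/v_n$.

\begin{proof}[Proof of Theorem~\ref{thm: crit}]
Here $b=1/2$, so $\{c_k\}$ is bounded by~\eqref{eq: rv}. Since $v_n\to\infty$, Proposition~\ref{prop: clt} applies to $z_{n,k}=c_k/v_n$, $k\le n$, with $s=1$. It gives $M_n/v_n\tow Z$. As $p\theta/b=2\gamma+1$, Proposition~\ref{prop: rank one} shows that
\[
\sup_{t\le T}\Big|\frac{S_{\floor{nt}}}{\sigma_n}-(2\gamma+1)\sqrt t\,\frac{M_n}{v_n}\Big|\to0\quad\text{in $L^2$, for every $T\ge1$}.
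\]
The continuous mapping theorem and Slutsky's theorem complete the proof.
\end{proof}

\appendix
\section{The Limiting Covariance}
The following calculation is valid for all $b<1/2$, including $b=0$.

\begin{lemma}\label{lem: cov}
For $0<s\le t$, we have $\int_0^sK(s,u)K(t,u)\,du=s\big(1+2\kappa+\kappa\phi(t/s)\big)$.
\end{lemma}
\begin{proof}
Put $g(u)=1+p\theta\phi(1/u)$ for $0<u\le1$. By Fubini's theorem,
\[
\int_0^1u^{-b}\phi(1/u)\,du=\int_1^\infty\frac{x^{2b-2}}{1-b}\,dx=\frac1{(1-b)(1-2b)} .
\]
Using $1-b=(1-p)\theta$ and $1-2b+p\theta=\theta-b$, we get
\[
p\theta\int_0^1u^{-b}g(u)\,du=\frac{p\theta(1-2b+p\theta)}{(1-b)(1-2b)}=\kappa .
\]
Since $g(1)=1$, $g'(u)=-p\theta u^{-b-1}$ and $ug(u)^2\to0$ as $u\downarrow0$, integration by parts gives $\int_0^1g(u)^2\,du=1+2\kappa$. Finally, for $0<u<1$,
\[
K(s,su)=g(u)\qquad\text{and}\qquad K(t,su)=g(u)+p\theta\,u^{-b}\phi(t/s).
\]
Multiplying these and integrating over $u$ gives the result.
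\end{proof}

\end{document}
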